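# Algebraic Invariants for Polynomial Loops with Separated Nonlinear Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the strongest algebraic invariant, that is, the Zariski closure of the orbit, for a class of unguarded single-path polynomial loops. In these loops some variables are updated by arbitrary univariate polynomials in themselves, and the remaining variables form a solvable loop driven by them. The number of variables and the degrees are unrestricted. The central step is a procedure that decides whether the orbits of two algebraic numbers under two polynomials are algebraically dependent.

**Keywords:** polynomial loops, algebraic invariants, arithmetic dynamics

## 1 Introduction

The polynomial relations that hold along the trajectory of a dynamical system are of interest in several fields. In program verification they serve as loop invariants. In computer algebra they are the identities among recursively defined sequences, and in arithmetic dynamics they describe the Zariski closure of an orbit. A given relation can be checked effectively. It is much harder to find all of them, because one must certify that no further relation of higher degree exists.

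This paper concerns *unguarded single-path polynomial loops*. Such a loop starts from a point $a$ with algebraic coordinates and repeatedly applies a polynomial map $F$. Its *strongest algebraic invariant* is the smallest variety that contains $a, F(a), F(F(a)),\dots$. Whether this variety is computable is an open problem, raised in program analysis by Müllner, Moosbrugger and Kovács [18] and in arithmetic dynamics by Whang [23].

The answer is positive for linear loops [5, 11]. It is also positive for *solvable* loops [22], whose updates are block triangular and linear on each diagonal block, and for an extension of these with hypergeometric closed forms [8]. Hrushovski, Ouaknine, Pouly and Worrell [7] compute strongest invariants for affine programs with arbitrary branching, and show that this is impossible for polynomial programs with branching. For a single path, the problem is at least as hard as the Skolem Problem [18]. A recent draft [9] announces that the Skolem Problem is decidable; it does not address invariants, and we do not use it.

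Much less is known once a variable depends nonlinearly on itself, as in $x:=x^2+1$. One can compute the invariants up to a prescribed degree [17], and there are incomplete methods for such "unsolvable" loops [1]. Whang [23] decides whether an orbit is periodic, and Ley [13] computes orbit closures for automorphisms of the affine plane. For maps that act coordinatewise, Medvedev and Scanlon [16] describe the invariant varieties, and Pakovich [20] and Ghioca, Nguyen and Ye [24] refine this description for curves. These structure theorems do not say which invariant variety, if any, a given orbit eventually enters.

**Main results.** We make three contributions. **First,** we show that it is decidable whether the orbits of two algebraic numbers under two polynomials are algebraically dependent. **Second,** we compute the Zariski closure of any orbit of a map $(x_1,\dots,x_p)\mapsto(f_1(x_1),\dots,f_p(x_p))$ with polynomial $f_i$. This answers Whang's question for all coordinatewise polynomial maps, in every dimension. **Third,** we extend the algorithm to loops in which these variables drive an arbitrary solvable loop. The resulting class strictly contains the solvable loops. We do not settle the problem for arbitrary polynomial maps, which remains open.

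Two things must be bounded: the degree of an invariant, and the time from which it holds. Section 5 bounds the smaller of the two degrees of a periodic curve, independently of its period. Section 6 bounds the larger degree using canonical heights. It then reduces the question of whether the orbit ever enters the curve to a question in one variable, which we answer $p$-adically. Section 7 expresses the nonlinear variables in terms of algebraically independent sequences. Section 8 adds the remaining variables one at a time, following Karr's method of summation [10].

## 2 Examples

### 2.1 Two cubics and two accumulators

Consider the simultaneous update
$$x:=x^3+x,\qquad y:=y(y+1)^2,\qquad s:=s+x^3,\qquad w:=w+y,$$
started at $(2,1,0,0)$. The next two states are $(10,4,8,1)$ and $(1010,100,1008,5)$.

Let $t$ start at $1$ and evolve by $t:=t^3+t$. Then $x=t^3+t$ and $y=t^2$ at every step. The sum computed by $s$ telescopes, and $s=x-2$. The sum computed by $w$ does not telescope, because $S(t^3+t)-S(t)=t^2$ has no polynomial solution $S$. By Lemma 13 below, $w$ is algebraically independent of $t$. The strongest invariant is therefore
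$$x^2=y(y+1)^2,\qquad s=x-2 .$$

Write $f$ and $g$ for the updates of $x$ and $y$. If $x$ starts at the $j$-th iterate $f^{\circ j}(1)$ instead, the first equation becomes $x^2=g^{\circ j}(y)$, which is irreducible of degree $3^j$. So the update alone does not bound the degree of the invariant.

### 2.2 A relation that holds only eventually

The loop $x:=x^2-5,\ y:=y^2-5$, started at $(1,3)$, visits $(-4,4)$ and then $(11,11)$. From then on $x=y$, and the values tend to infinity. The strongest invariant is the union of the diagonal and two isolated points. Any algorithm must therefore be able to rule out that two orbits merge at some late time.

## 3 Mathematical Background

Varieties and polynomials are over the field $\overline{\mathbb Q}$ of algebraic numbers, and $\overline S$ is the Zariski closure of $S$. Unions, and closures of images under polynomial or Laurent polynomial maps, are computable by elimination. We write $f^{\circ k}$ for the $k$-th iterate of $f$.

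Let $T_d$ be the Chebyshev polynomial defined by $T_d(w+w^{-1})=w^d+w^{-d}$. A polynomial of degree $d\ge2$ is *special* if it is conjugate, by an affine map, to $x^d$, $T_d$ or $-T_d$. This property is decidable. The special polynomials are exactly those whose Julia set is a circle or a line segment [2, Ch. 1]. Hence a polynomial is special if and only if any one of its iterates is special.

Let $\operatorname{ht}$ be the absolute logarithmic height. If $U$ has degree $n$, then $\operatorname{ht}(U(x))=n\operatorname{ht}(x)+O(1)$. For $f$ of degree $d\ge2$, the *canonical height* [4] is
$$\hat h_f(x)=\lim_k d^{-k}\operatorname{ht}(f^{\circ k}(x)).$$
It differs from $\operatorname{ht}$ by at most a computable constant. It vanishes exactly at the *preperiodic* points, which are the points with finite orbit. We can thus decide whether $a$ is preperiodic, by iterating until a value repeats or its height exceeds that constant. If $a$ is not preperiodic, we obtain positive upper and lower bounds on $\hat h_f(a)$.

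A *Böttcher series* of $f$ is a series $\phi_f\in\overline{\mathbb Q}((1/x))$ with a simple pole at infinity such that $\phi_f\circ f=\phi_f^{\,d}$. One always exists, and it is also a Böttcher series of every iterate of $f$. If $f\in K[x]$ is monic, we take $\phi_f=x+O(1)$. Its coefficients then lie in $K$ and can be computed recursively.

**Lemma 1.** *Let $f$ and $h$ be polynomials of degree $d\ge2$. Let $A\in\overline{\mathbb Q}((1/t))$ have a pole of order $m\ge1$ and satisfy $f\circ A=A\circ h$. Then $\phi_f\circ A=c\,\phi_h^{\,m}$ for a constant $c\neq0$. In particular, $A\in\overline{\mathbb Q}((\phi_h^{-m}))$.*

*Proof.* The quotient $\chi=(\phi_f\circ A)/\phi_h^{\,m}$ is a power series in $1/t$ with nonzero constant term, and $\chi\circ h=\chi^d$. Suppose that its first nonconstant term has order $j$. The first nonconstant term of $\chi^d$ then has order $j$, while that of $\chi\circ h$ has order $dj$. So $\chi$ is constant. ∎

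We use the following results on composition of polynomials. Proofs of all three are in [26], where (c) is Theorem 1.4.

**Theorem 2.** *Let $P_1,P_2,Q_1,Q_2$ be nonconstant polynomials.*

*(a) (Engstrom [6]) If $P_1\circ P_2=Q_1\circ Q_2$, then one can write*
$$P_1=u\circ P_1',\quad Q_1=u\circ Q_1',\quad P_2=P_2'\circ v,\quad Q_2=Q_2'\circ v,$$
*where $\deg u=\gcd(\deg P_1,\deg Q_1)$, $\deg v=\gcd(\deg P_2,\deg Q_2)$ and $P_1'\circ P_2'=Q_1'\circ Q_2'$.*

*(b) (Ritt [21]) Suppose that $P_1\circ P_2=Q_1\circ Q_2$, with $\deg P_1=\deg Q_2=M$ and $\deg P_2=\deg Q_1=n$, where $M>n>1$ are coprime. Then there are affine maps $\ell,\ell'$ such that $\ell\circ P_1\circ\ell'$ is either $T_M$ or of the form $x^sP(x)^n$, with $P$ a polynomial and $\gcd(s,n)=1$.*

*(c) (Zieve and Müller [26]) Let $f$ be non-special of degree $d\ge2$. If $P_1\circ P_2$ is an iterate of $f$, then $P_1=f^{\circ i}\circ P$ for some $i\ge0$ and some polynomial $P$ of degree at most $d^{\log_2(d+2)}$.*

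The next result is Theorem 2.30 together with Proposition 2.21 of [16].

**Theorem 3** (Medvedev and Scanlon). *Let $F=(f_1,\dots,f_p)$ act coordinatewise by nonconstant polynomials, and let $W$ be an irreducible variety with $F(W)=W$. Group the coordinates according to whether $f_i$ has degree one, is special, or is neither. Then $W$ is a corresponding product $W_1\times W_2\times W_3$. If every projection of $W_3$ to one or two coordinates is dense, then $W_3$ is the whole affine space.*

Finally, we need two facts about multiplicative groups. The lattice of multiplicative relations among given algebraic numbers is computable [15]. By Laurent's theorem [12], the Zariski closure of any subset of a finitely generated subgroup of a torus $(\overline{\mathbb Q}^{\times})^n$ is a finite union of translates of subtori.

## 4 Algebraic Invariants for Polynomial Loops

A *loop* is a pair $(F,a)$, where $F$ is a polynomial self-map of $\overline{\mathbb Q}^n$ and $a\in\overline{\mathbb Q}^n$. Its *strongest algebraic invariant* is
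$$Z(F,a)=\overline{\{F^{\circ k}(a):k\ge0\}} .$$
We call the loop *separated* if its variables can be divided into scalars $x_1,\dots,x_p$ and vectors $\boldsymbol y_1,\dots,\boldsymbol y_q$ so that $F$ is the simultaneous assignment
$$x_i:=f_i(x_i),\qquad \boldsymbol y_j:=M_j\boldsymbol y_j+P_j(x_1,\dots,x_p,\boldsymbol y_1,\dots,\boldsymbol y_{j-1}).$$
Here the $f_i$ and $P_j$ are arbitrary polynomial maps and the $M_j$ are constant matrices. The solvable loops are the case $p=0$, and the coordinatewise maps are the case $q=0$.

**Theorem 4.** *There is an algorithm that, given a separated loop $(F,a)$, computes generators of the ideal of $Z(F,a)$.*

We may treat every $x_i$ with $\deg f_i\le1$ as one of the $\boldsymbol y$-variables. A linear change of variables makes each $M_j$ triangular. We therefore assume from now on that $\deg f_i\ge2$ for all $i$, and that the other variables are scalars with updates
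$$y_j:=\lambda_jy_j+P_j(x_1,\dots,x_p,y_1,\dots,y_{j-1}). \tag{1}$$

An *acceleration* of $(F,a)$ is a loop $(F^{\circ N},F^{\circ e}(a))$ with $N\ge1$ and $e\ge0$. Acceleration preserves the form (1). If $W$ is the strongest invariant of the acceleration, then by continuity
$$Z(F,a)=\{a,\dots,F^{\circ(e-1)}(a)\}\ \cup\ \bigcup_{0\le i<N}\overline{F^{\circ i}(W)} . \tag{2}$$
So it suffices to compute the strongest invariant of some acceleration.

**Lemma 5.** *All accelerations of a loop have strongest invariants of the same dimension. Moreover, there is an $N$ such that, for all large $e$, the variety $W=Z(F^{\circ N},F^{\circ e}(a))$ is irreducible and $F^{\circ N}(W)$ is dense in $W$.*

*Proof.* The first claim follows from (2).

The varieties $Z(F,F^{\circ e}(a))$ decrease with $e$, so for large $e$ they equal a fixed variety $Z$. Since $\overline{F(Z)}=Z$, the map $F$ permutes the irreducible components of $Z$, sending each densely into a component. Let $N$ be the order of this permutation. For large $e$, choose a component $W'$ containing $F^{\circ e}(a)$. Then $W\subseteq W'$. By the first claim $\dim W=\dim Z\ge\dim W'$, so $W=W'$. ∎

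For a coordinatewise map with nonconstant components, $F$ is finite, and hence $F^{\circ N}(W)=W$.

## 5 Invariant Curves

Lemma 6 is known [16, 20], and Lemma 7 is a variant of results of Pakovich [20]. We prove both, because we need an explicit bound that is independent of the period.

**Lemma 6.** *Let $F=(f_1,\dots,f_p)$, with every $f_i$ non-special of degree at least two. Let $C$ be an irreducible curve with $F(C)=C$ on which no coordinate is constant. Then there are nonconstant polynomials $A_1,\dots,A_p,h$ such that $t\mapsto(A_1(t),\dots,A_p(t))$ is birational onto $C$ and $f_i\circ A_i=A_i\circ h$ for all $i$.*

*Proof.* The map $F$ induces a self-map $h$ of the smooth projective model of $C$, and $x_i\circ h=f_i\circ x_i$. So $h$ and all the $f_i$ have a common degree $d$.

Let $S$ be the set of poles of the $x_i$. It is finite and nonempty, and $h^{-1}(S)=S$. Hence $h$ permutes $S$ and is totally ramified at each of its points. If $\mathfrak g$ is the genus, the Riemann–Hurwitz formula gives $(d-1)(2\mathfrak g-2+|S|)\le0$. Thus $\mathfrak g=0$ and $|S|\le2$. If $|S|=1$, we place this point at infinity and the lemma follows.

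Suppose that $|S|=2$. In a suitable coordinate, $S=\{0,\infty\}$ and $h^{\circ2}(t)=t^D$ with $D=d^2$. Then $\pi=x_1$ is a nonconstant Laurent polynomial with
$$\pi(t^D)=f_1^{\circ2}(\pi(t)).$$
Replacing $t$ by $1/t$ if necessary, we may assume that $\pi$ has a pole at infinity, of order $m$ say. By Lemma 1, $\pi$ is a Laurent polynomial in $t^m$. Taking $t^m$ as the new variable, we may assume that $m=1$. The same argument applied at $0$ now shows that a pole there must be simple. So $\pi=c_1t+c_0+c_{-1}/t$.

If $c_{-1}=0$, then $f_1^{\circ2}$ is conjugate to $t^D$. Otherwise put $\kappa=c_{-1}/c_1$. The function $\pi(t)$ is invariant under $t\mapsto\kappa/t$, hence so is $\pi(t^D)$, and this gives $\kappa^{D-1}=1$. Substituting $t=\sqrt\kappa\,w$ shows that $f_1^{\circ2}$ is conjugate to $\pm T_D$. In both cases $f_1$ is special, a contradiction. ∎

Put $\mathcal B(d)=d^{\,1+\log_2(d+2)}$.

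**Lemma 7.** *Let $f$ be non-special of degree $d\ge2$. Suppose that $f^{\circ N}\circ A=A\circ h$ for some $N\ge1$ and nonconstant polynomials $A,h$. If $d$ does not divide $\deg A$, then $\deg A\le\mathcal B(d)$.*

*Proof.* Write $\deg A=m_1m_2$, where $m_1$ divides a power of $d$ and $\gcd(m_2,d)=1$. Choose a multiple $k$ of $N$ such that $m_1d^4$ divides $d^k$ and $d^k>m_1m_2$. Applying Theorem 2(a) to $f^{\circ k}\circ A=A\circ h^{\circ k/N}$ gives
$$f^{\circ k}=u\circ G,\qquad G\circ A'=A''\circ H,$$
where $\deg u=m_1$, $\deg A'=\deg A''=m_2$ and $\deg G=\deg H=d^k/m_1$.

Since $d\nmid m_1$, Theorem 2(c) gives $m_1\le d^{\log_2(d+2)}$. It remains to prove that $m_2\le d$, so suppose that $m_2>d$. As $d^4$ divides $\deg G$, Theorem 2(a) applied to $u\circ G=f^{\circ(k-4)}\circ f^{\circ4}$ shows that $G=G_4\circ f^{\circ4}$ for some polynomial $G_4$. By Theorem 2(b) there are two cases.

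*Case 1: up to affine maps on both sides, $G$ is $x^sP(x)^{m_2}$ with $\gcd(s,m_2)=1$.* Write $e_G(w)$ for the local degree of $G$ at $w$. There is a point $w_0$ such that $e_G(w_0)$ is coprime to $m_2$, while $m_2\mid e_G(w)$ for every other point $w$ in the same fibre of $G$. Write $G=G_2\circ f^{\circ2}$, $w_1=f(w_0)$ and $w_2=f(w_1)$. Then $e_f(w_1)$ and $e_{G_2}(w_2)$ divide $e_G(w_0)$, so both are coprime to $m_2$.

If some $w\ne w_0$ had $f(w)=w_1$, then $m_2$ would divide $e_f(w)\le d$, which is impossible. So $f=c(x-w_0)^d+w_1$, and $w_0$ is the only critical point of $f$.

Suppose that $w_1\ne w_0$. Then $w_1$ is not critical, so there is $w'\ne w_1$ with $f(w')=w_2$. Choose $w$ with $f(w)=w'$. Then $w\ne w_0$, so $e_f(w)=1$, and $m_2$ divides $e_G(w)=e_f(w')\,e_{G_2}(w_2)$. Thus $m_2$ divides $e_f(w')\le d$, which is again impossible. So $w_1=w_0$, and $f$ is conjugate to $x^d$.

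*Case 2: up to affine maps on both sides, $G$ is a Chebyshev polynomial.* After conjugating $f$, we may assume that $G=\ell\circ T_M$ with $\ell$ affine. Put $D=d^2\ge4$. By Theorem 2(a), two right composition factors of $G$ of equal degree differ by an affine map on the left. Hence
$$f^{\circ2}=\ell_1\circ T_D,\qquad f^{\circ4}=\ell_2\circ T_D\circ T_D$$
with $\ell_1,\ell_2$ affine. It follows that $T_D\circ\ell_1=\ell_3\circ T_D$ for an affine map $\ell_3$. Now $T_D=x^D-Dx^{D-2}+\cdots$, and comparing the three leading coefficients gives $\ell_1=\pm x$. So $f^{\circ2}=\pm T_D$.

In both cases $f$ is special, a contradiction. ∎

## 6 Deciding Whether Two Orbits Are Dependent

Let $f,g$ have degree at least two, and suppose that $a$ is not preperiodic for $f$ and $b$ is not preperiodic for $g$. Put $F=(f,g)$. Then $Z(F,(a,b))$ has dimension one or two. We call the two orbits *dependent* if the dimension is one. By Lemma 5, acceleration does not affect dependence.

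We will reduce dependence to the following problem in one variable.

**Lemma 8.** *Given a nonconstant polynomial $r$ and algebraic numbers $\alpha,\beta$, one can decide whether $r^{\circ k}(\alpha)=r^{\circ k}(\beta)$ for some $k\ge0$.*

The proof is in the Appendix. It makes effective the $p$-adic approach to dynamical cancellation of Bell, Matsuzawa and Satriano [3]; see also Zhong [25] for coordinatewise maps.

Suppose that $f$ and $g$ are non-special. After conjugating, we may assume that they are monic. Let $K$ be a number field containing $a$, $b$ and the coefficients of $f$ and $g$. Let $\mu_K$ be its finite group of roots of unity, and put $\rho=\hat h_f(a)/\hat h_g(b)$. Define $U_n,V_m\in K[x]$ to be the polynomial parts of $\phi_f^{\,n}$ and $\phi_g^{\,m}$, respectively. The link between invariant curves and multiplicative relations among Böttcher series, which underlies the next statement, also appears in work of Nguyen [19].

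**Proposition 9.** *The two orbits are dependent if and only if $f$ and $g$ have the same degree $d$ and there exist*
$$1\le m,n\le\mathcal B(d)\max(\rho,1/\rho),\qquad \xi\in\mu_K,\qquad 1\le N\le|\mu_K|,$$
*and a polynomial $r$ such that:*

*(i) $U_n\circ f^{\circ N}=r\circ U_n$ and $(\xi V_m)\circ g^{\circ N}=r\circ(\xi V_m)$;*

*(ii) $r^{\circ k}(U_n(a))=r^{\circ k}(\xi V_m(b))$ for some $k\ge 0$.*

*Proof.* If (i) and (ii) hold for any $m,n\ge1$, then the orbit of some acceleration lies on the curve $U_n(x)=\xi V_m(y)$. So the orbits are dependent.

Conversely, suppose that they are dependent. By Lemma 5 there are $N_0$ and a multiple $e$ of $N_0$ such that $C=Z(F^{\circ N_0},F^{\circ e}(a,b))$ is an irreducible curve with $F^{\circ N_0}(C)=C$. Lemma 6 gives a birational parametrisation $(A(t),B(t))$ of $C$ and a polynomial $h$ with
$$f^{\circ N_0}\circ A=A\circ h,\qquad g^{\circ N_0}\circ B=B\circ h .$$
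In particular, $f$ and $g$ have the same degree $d$. Put $m=\deg A$, $n=\deg B$ and $\phi=\phi_h$.

*The degrees are coprime.* By Lemma 1, $\phi_f\circ A=c_1\phi^m$ and $\phi_g\circ B=c_2\phi^n$. So $A$ and $B$ both lie in the field $\overline{\mathbb Q}((\phi^{-\gcd(m,n)}))$. This field then contains $t$, because the parametrisation is birational. Since $t$ has a simple pole, $\gcd(m,n)=1$.

*An equation for $C$.* Put $\xi=c_1^n/c_2^m$. For every $j\ge0$,
$$\phi_f\big(f^{\circ j}(A)\big)^n=\xi^{d^j}\,\phi_g\big(g^{\circ j}(B)\big)^m .$$
Replacing $\phi_f^{\,n}$ by $U_n$ and $\phi_g^{\,m}$ by $V_m$ changes each side by $O(1/t)$. A polynomial that is $O(1/t)$ is zero, so
$$U_n\circ f^{\circ j}\circ A=\xi^{d^j}\,V_m\circ g^{\circ j}\circ B\qquad(j\ge0). \tag{3}$$

Taking $j=0$ shows that $U_n(x)=\xi V_m(y)$ on $C$. The curve $C$ contains $K$-rational points with infinitely many different $y$-coordinates, so $\xi\in K$. Composing the case $j=0$ with $h$ and comparing with the case $j=N_0$ gives $\xi^{d^{N_0}}=\xi$. Hence $\xi\in\mu_K$. Let $N\ge1$ be least such that $\xi^{d^N}=\xi$. Then $N\le|\mu_K|$ and $N$ divides $N_0$.

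*The polynomial $r$.* By (3), each of
$$P=U_n\circ A\qquad\text{and}\qquad P'=U_n\circ f^{\circ N}\circ A$$
is both a polynomial in $A$ and a polynomial in $B$. So both lie in
$$\overline{\mathbb Q}((\phi^{-m}))\cap\overline{\mathbb Q}((\phi^{-n}))=\overline{\mathbb Q}((\phi^{-mn})).$$
Every nonzero polynomial in this field has degree divisible by $mn=\deg P$. Repeatedly subtracting multiples of powers of $P$ therefore gives $P'=r\circ P$ for some polynomial $r$.

Cancelling $A$ on the right gives the first identity in (i). Rewriting both sides by (3) and cancelling $B$ gives the second. Condition (ii) holds with $k=e/N$, because $F^{\circ e}(a,b)\in C$.

*The bound on $m$ and $n$.* For infinitely many $k$ we have $F^{\circ k}(a,b)\in C$, and hence
$$n\operatorname{ht}(f^{\circ k}(a))=m\operatorname{ht}(g^{\circ k}(b))+O(1).$$
Dividing by $d^k$ and passing to the limit gives $m/n=\rho$. Since $m$ and $n$ are coprime, one of them is not divisible by $d$. By Lemma 7 that one is at most $\mathcal B(d)$, and the bound follows. ∎

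**Theorem 10.** *It is decidable whether two infinite orbits of non-special polynomials of degree at least two are dependent.*

*Proof.* Compute an upper bound on $\max(\rho,1/\rho)$. This leaves finitely many tuples $(m,n,\xi,N)$ to consider. For each of them, condition (i) is a system of linear equations in the coefficients of $r$, which must have degree $d^N$. It has at most one solution. Condition (ii) is then decidable by Lemma 8. ∎

Orbits of special polynomials are treated in the next section.

## 7 Reducing Nonlinear Updates to Independent Generators

A *tower* consists of a ring
$$R=\overline{\mathbb Q}\big[t_1,\dots,t_{n_1},\ u_1^{\pm1},\dots,u_{n_2}^{\pm1},\ z_1^{\pm1},\dots,z_{n_3}^{\pm1},\ v_1,\dots,v_{n_4}\big],$$
a $\overline{\mathbb Q}$-algebra homomorphism $\omega\colon R\to\overline{\mathbb Q}$ giving initial values, and a $\overline{\mathbb Q}$-algebra endomorphism $\sigma$ of $R$ of the following form:

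- $\sigma t_i=h_i(t_i)$, where $\deg h_i\ge2$;
- $\sigma u_i=u_i^{D_i}$, where $D_i\ge2$;
- $\sigma z_i=\gamma_iz_i$, where the constants $\gamma_i$ are multiplicatively independent;
- $\sigma v_i=v_i+Q_i$, where $Q_i\in R$ does not involve $v_i,\dots,v_{n_4}$.

We call the $v_i$ *summation variables*. Every $E\in R$ defines a sequence $E[k]=\omega(\sigma^kE)$, and we say that $E$ is a *closed form* of this sequence. The tower is *free* if only $E=0$ defines the zero sequence. Equivalently, the orbit of the initial point is Zariski dense in $\operatorname{Spec}R$.

**Proposition 11.** *Given a separated loop, one can compute an acceleration and a free tower without summation variables such that, for the accelerated loop:*

*(i) the sequence of values of each $x_i$ has a closed form in the tower;*

*(ii) each nonzero $\lambda_j$ is a product of integer powers of the $\gamma_i$.*

*Proof.* We accelerate several times, each time keeping the same names for the new data.

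*Preperiodic coordinates.* We can detect these, and accelerate so that they become constant. From now on we consider only coordinates with infinite orbit.

*Non-special coordinates.* Use Theorem 10 to determine which pairs are dependent. Consider an acceleration of these coordinates whose strongest invariant $W$ is irreducible. Two coordinates are dependent exactly when they are algebraically dependent in the function field of $W$. Dependence is therefore an equivalence relation, and the projection of $W$ to one class is dense in a curve.

Apply Lemma 6 to this curve. A nonconstant polynomial parametrisation is a finite map, so it is onto the curve. For each class there thus exist $N$, $e$, a number $\tau$, and nonconstant polynomials $h$ and $A_i$ such that
$$f_i^{\circ N}\circ A_i=A_i\circ h,\qquad A_i(\tau)=f_i^{\circ e}(a_i)$$
for all $i$ in the class. These identities can be checked, so exhaustive search finds such data.

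After accelerating by $(N,e)$, the value of $x_i$ at time $k$ is $A_i(h^{\circ k}(\tau))$. A description of this kind survives further acceleration, so we can treat the classes in turn. We introduce one variable $t$ per class, with $\sigma t=h(t)$ and $\omega(t)=\tau$.

*Special coordinates.* If $f_i$ is special of degree $d_i$, then
$$f_i(\pi_i(w))=\pi_i(\varepsilon_iw^{d_i}),$$
where $\varepsilon_i=\pm1$ and $\pi_i$ is an affine function of either $w$ or $w+w^{-1}$. Write $a_i=\pi_i(w_i(0))$. Here $w_i(0)\ne0$, because the orbit is infinite. The value of $x_i$ at time $k$ is $\pi_i(w_i(k))$, where $w_i(k+1)=\varepsilon_iw_i(k)^{d_i}$.

Let $\Gamma$ be the group generated by $-1$, the $w_i(0)$ and the nonzero $\lambda_j$. From the multiplicative relations among these generators we compute a decomposition $\Gamma=\Gamma_{\mathrm{tors}}\times\langle\gamma_1,\dots,\gamma_l\rangle$, with the $\gamma_j$ multiplicatively independent.

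The torsion component of $w_i(k)$ is eventually periodic in $k$. Choose $N$ and $e$ so that all these components are constant along $e+N\mathbb N$ and $|\Gamma_{\mathrm{tors}}|$ divides $N$. Then
$$w_i(e+Nk)=\zeta_i\prod_j\gamma_j^{\,c_{ij}(d_i^N)^k}$$
for roots of unity $\zeta_i$ and integers $c_{ij}$. Accelerate by $(N,e)$. This replaces $\lambda_j$ by $\lambda_j^N$, which gives (ii).

For each $j\le l$, introduce a variable $z_j$ with $\sigma z_j=\gamma_jz_j$ and $\omega(z_j)=1$. For each $j\le l$ and each $D$ in the set $\{d_i^N\}$, introduce a variable $u_{j,D}$ with $\sigma u_{j,D}=u_{j,D}^D$ and $\omega(u_{j,D})=\gamma_j$. This gives (i).

*Freeness.* Choose one coordinate $x_i$ from each dependence class. Consider the coordinatewise loop formed by the $z_j$, the $u_{j,D}$ and the chosen $x_i$. Its orbit is the image of the orbit of the tower under a polynomial map between spaces of equal dimension. It therefore suffices to show that this loop has a dense orbit.

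Pass to an acceleration whose strongest invariant is irreducible. By Theorem 3 this invariant is a product $W_1\times W_2\times W_3$. The factor $W_3$ is the whole space, because the chosen coordinates have infinite orbits and no two are dependent.

Suppose that $W_1\times W_2$ is not the whole space. By Laurent's theorem, some nontrivial Laurent monomial $\prod z_j^{b_j}\prod u_{j,D}^{b_{j,D}}$ is then constant along an infinite arithmetic progression of times $k$. Since the $\gamma_j$ are multiplicatively independent, each of the numbers
$$b_jk+\sum_D b_{j,D}D^k$$
is constant along that progression. The bases $D$ are distinct and at least two, so all the exponents vanish, a contradiction. ∎

This proves Theorem 4 for coordinatewise maps whose components have degree at least two. Indeed, the ideal of the accelerated orbit is the kernel of the homomorphism that sends each $x_i$ to its closed form.

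## 8 Adding the Solvable Variables

The arguments of this section adapt Karr's theory [10] to towers, in which $\sigma$ need not be invertible. The self-map of $\operatorname{Spec}R$ defined by $\sigma$ is finite and surjective. So $\sigma$ is injective and extends to the field of fractions of $R$. It also maps coprime elements to coprime elements, because a finite map pulls back sets of codimension at least two to sets of codimension at least two.

**Lemma 12.** *Let $R$ be a free tower.*

*(a) If $E\in R$ and $\sigma E=E$, then $E$ is a constant.*

*(b) If $S$ lies in the field of fractions of $R$ and $\sigma S-S\in R$, then $S\in R$.*

*(c) Given $E_1,\dots,E_n\in R$, the pairs $(c,S)\in\overline{\mathbb Q}^n\times R$ with $\sigma S-S=\sum_i c_iE_i$ form a finite-dimensional vector space, and one can compute a basis of it.*

*Proof.* (a) The element $E-\omega(E)$ defines the zero sequence.

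(b) Let $b$ be the denominator of $S$ in lowest terms. Then $\sigma b$ is the denominator of $\sigma S$ in lowest terms, so $\sigma b=\varepsilon b$ for a unit $\varepsilon$. The units of $R$ are the nonzero constant multiples of monomials in the $u_i$ and $z_i$.

Order the monomials in the $v_i$ lexicographically, with later variables larger, and let $b_0$ be the leading coefficient of $b$. Then $\sigma b_0=\varepsilon b_0$. We examine the remaining variables in turn.

- The map $\sigma$ multiplies the degree in $t_i$ by $\deg h_i$. So $b_0$ does not involve $t_i$.
- It multiplies the difference between the largest and smallest exponents of $u_i$ by $D_i$. So $b_0$ is a monomial in the $u_i$ times a Laurent polynomial $b_1$ in the $z_i$.
- It preserves the support of $b_1$. So $\sigma b_1$ is a constant multiple of $b_1$, and the independence of the $\gamma_i$ forces $b_1$ to have a single term.

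Thus $b_0$ is a unit, and we may normalise it to $1$. Then $\varepsilon=1$, and $b$ is constant by (a).

(c) We use induction on the number of summation variables. Suppose first that there are none. Write $S=\sum_\beta S_\beta z^\beta$, with $S_\beta$ a polynomial in the $t_i$ and $u_i^{\pm1}$. The coefficient of $z^\beta$ in $\sigma S-S$ is $\gamma^\beta\sigma S_\beta-S_\beta$.

If the largest exponent of $t_i$ or $u_i$ in $S_\beta$ is positive, then $\sigma$ at least doubles it, and the resulting term cannot cancel. The same holds for the smallest exponent of $u_i$ if it is negative. So the exponents in $S_\beta$ are bounded in absolute value by those occurring in the $E_i$. If $z^\beta$ occurs in no $E_i$, the same argument shows that $S_\beta$ is constant. In that case $(\gamma^\beta-1)S_\beta=0$, so $S_\beta=0$ unless $\beta=0$. Hence $S$ lies in a computable finite-dimensional space, and linear algebra finishes this case.

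Now let $R=R'[v]$ with $\sigma v=v+Q$. Let $\Delta\ge0$ bound the degrees in $v$ of the $E_i$, and let $S=\sum_{j\le m}S_jv^j$ be a solution with $S_m\ne0$. Suppose that $m\ge\Delta+2$. The coefficient of $v^m$ gives $\sigma S_m=S_m$, so $S_m$ is a constant. The coefficient of $v^{m-1}$ gives
$$\sigma S_{m-1}-S_{m-1}+mS_mQ=0 .$$
Then $\sigma$ fixes $v+S_{m-1}/(mS_m)$, contradicting (a). So $m\le\Delta+1$.

Let $E_{i,j}$ be the coefficient of $v^j$ in $E_i$. The equation for the coefficient of $v^j$ is
$$\sigma S_j-S_j=\sum_ic_iE_{i,j}-\sum_{l>j}\binom lj Q^{l-j}\,\sigma S_l .$$
We solve these equations for $j=\Delta+1,\dots,0$ in turn. At stage $j$ we have a basis for the tuples $(c,S_{\Delta+1},\dots,S_{j+1})$ that satisfy the earlier equations. In terms of this basis, the right-hand side is a linear combination of known elements of $R'$ with unknown constant coefficients. The induction hypothesis therefore applies. ∎

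**Lemma 13.** *Let $R$ be a free tower, and suppose that $Q\in R$ is not of the form $\sigma S-S$ with $S\in R$. Then the tower $R[v]$ with $\sigma v=v+Q$ is free, for every choice of $\omega(v)$.*

*Proof.* Let $I\subseteq R[v]$ be the ideal of elements that define the zero sequence, and let $L$ be the field of fractions of $R$. We have $\sigma I\subseteq I$ and $I\cap R=0$.

If $I\ne0$, then $IL[v]$ is generated by a monic polynomial $G=v^m+G_1v^{m-1}+\cdots$ with $m\ge1$. The polynomial $\sigma G$ is monic of the same degree and lies in the same ideal, so $\sigma G=G$. Comparing coefficients of $v^{m-1}$ gives $Q=\sigma S-S$ with $S=-G_1/m$. By Lemma 12(b), $S\in R$, a contradiction. ∎

*Proof of Theorem 4.* Replace the loop by the acceleration from Proposition 11. For a variable $\nu$, write $\nu(k)$ for its value at time $k$. We process $y_1,y_2,\dots$ in order. We maintain a free tower $R$, an offset $e$, and, for each variable $\nu$ already processed, an element $E_\nu\in R$ such that
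$$\nu(e+k)=E_\nu[k]\qquad(k\ge0).$$
Proposition 11 provides these data for the $x_i$, with $e=0$.

To process $y_j$, let $P\in R$ be the result of substituting the $E_\nu$ into $P_j$. By (1),
$$y_j(e+k+1)=\lambda_j\,y_j(e+k)+P[k].$$

If $\lambda_j=0$, we increase $e$ by one, replace each $E_\nu$ by $\sigma E_\nu$, and put $E_{y_j}=P$.

If $\lambda_j\ne0$, there is a monomial $\Lambda$ in the $z_i$ with $\Lambda[k]=\lambda_j^k$. Put $Q=P/(\lambda_j\Lambda)\in R$. The sequence $s(k)=y_j(e+k)/\lambda_j^k$ satisfies $s(k+1)-s(k)=Q[k]$. Using Lemma 12(c), we decide whether $Q=\sigma S-S$ for some $S\in R$.

- If so, we put $E_{y_j}=\Lambda\cdot\big(S-\omega(S)+s(0)\big)$.
- If not, we adjoin a summation variable $v$ with $\sigma v=v+Q$ and $\omega(v)=s(0)$, and put $E_{y_j}=\Lambda v$. The new tower is free by Lemma 13.

Once all variables have been processed, freeness shows that a polynomial vanishes on the orbit of $F^{\circ e}(a)$ exactly when it lies in the kernel of the homomorphism $\nu\mapsto E_\nu$. We compute this kernel by elimination, and then recover the strongest invariant of the original loop from (2). ∎

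## References

1. D. Amrollahi, E. Bartocci, G. Kenison, L. Kovács, M. Moosbrugger and M. Stankovič. Solving invariant generation for unsolvable loops. *SAS*, 2022.
2. A. F. Beardon. *Iteration of Rational Functions*. Springer, 1991.
3. J. P. Bell, Y. Matsuzawa and M. Satriano. On dynamical cancellation. *Int. Math. Res. Not.*, 2023.
4. G. S. Call and J. H. Silverman. Canonical heights on varieties with morphisms. *Compositio Math.* 89, 1993.
5. H. Derksen, E. Jeandel and P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39, 2005.
6. H. T. Engstrom. Polynomial substitutions. *Amer. J. Math.* 63, 1941.
7. E. Hrushovski, J. Ouaknine, A. Pouly and J. Worrell. Polynomial invariants for affine programs. *LICS*, 2018.
8. A. Humenberger, M. Jaroschek and L. Kovács. Automated generation of non-linear loop invariants utilizing hypergeometric sequences. *ISSAC*, 2017.
9. W. Jian and K. He. Decidability of the Skolem Problem for integer linear recurrence sequences. arXiv:2612.20482, 2026.
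10. M. Karr. Summation in finite terms. *J. ACM* 28, 1981.
11. M. Kauers and B. Zimmermann. Computing the algebraic relations of C-finite sequences and multisequences. *J. Symbolic Comput.* 43, 2008.
12. M. Laurent. Équations diophantiennes exponentielles. *Invent. Math.* 78, 1984.
13. Y. J. Ley. Algorithm to compute orbit Zariski closure in affine plane. arXiv:2407.02739, 2024.
14. J. Neukirch. *Algebraic Number Theory*. Springer, 1999.
15. D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, Cambridge University Press, 1988.
16. A. Medvedev and T. Scanlon. Invariant varieties for polynomial dynamical systems. *Ann. of Math.* 179, 2014.
17. M. Müller-Olm and H. Seidl. Computing polynomial program invariants. *Inform. Process. Lett.* 91, 2004.
18. J. Müllner, M. Moosbrugger and L. Kovács. Strong invariants are hard: On the hardness of strongest polynomial invariants for (probabilistic) programs. *Proc. ACM Program. Lang.* 8 (POPL), 2024.
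19. K. D. Nguyen. Algebraic independence of local conjugacies and related questions in polynomial dynamics. *Proc. Amer. Math. Soc.* 143, 2015.
20. F. Pakovich. Polynomial semiconjugacies, decompositions of iterations, and invariant curves. *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 17, 2017.
21. J. F. Ritt. Prime and composite polynomials. *Trans. Amer. Math. Soc.* 23, 1922.
22. E. Rodríguez-Carbonell and D. Kapur. Generating all polynomial invariants in simple loops. *J. Symbolic Comput.* 42, 2007.
23. J. P. Whang. On periodic orbits of polynomial maps. arXiv:2305.13529, 2023.
24. D. Ghioca, K. D. Nguyen and H. Ye. The dynamical Manin–Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps. *J. Eur. Math. Soc.* 21, 2019.
25. X. Zhong. Preimages question for surjective endomorphisms on $(\mathbb P^1)^n$. Preprint, 2023.
26. M. E. Zieve and P. Müller. On Ritt's polynomial decomposition theorems. arXiv:0807.3578, 2008.

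## Appendix: Proof of Lemma 8

We say that the orbits *merge* if $r^{\circ k}(\alpha)=r^{\circ k}(\beta)$ for some $k$. Once they have merged they stay equal. We may therefore replace $r$ by an iterate, and advance both points by the same number of steps.

Let $K$ be a number field containing $\alpha$, $\beta$ and the coefficients of $r$. Choose a prime $\mathfrak p$ of $K$, lying over $p$, at which all these numbers are integral. Let $\mathcal O$ be the valuation ring of the completion $K_{\mathfrak p}$, and let $q$ be the size of its residue field.

Replace $r$ by $r^{\circ q!}$, and apply it once to both points. The residues of $\alpha$ and $\beta$ are now fixed by $r$. If they differ, the orbits never merge. Otherwise both points lie in the residue class $X=\alpha+\mathfrak p\mathcal O$, and $r(X)\subseteq X$. For distinct $x,y\in X$ we have
$$\frac{r(x)-r(y)}{x-y}\equiv r'(\alpha)\pmod{\mathfrak p}.$$
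If $r'(\alpha)$ is a unit, then $r$ is injective on $X$, and the orbits merge exactly when $\alpha=\beta$.

Otherwise $r$ is a contraction of $X$. Its unique fixed point in $X$ is a simple root of $r(x)-x$, so it is an algebraic number that we can identify by Hensel's lemma. Enlarging $K$ inside $K_{\mathfrak p}$ and translating, we may assume that this fixed point is $0$. Write
$$r(x)=c\,x^mE(x),\qquad E(x)=1+\sum_{i\ge1}b_ix^i,\qquad c\ne0,\quad m\ge1 .$$

Choose $0<\delta<1$ such that $|b_i|\delta^i<|mp^2|$ for all $i$. Put $G=1+p^2\mathcal O$, a subgroup of $\mathcal O^\times$ whose index $L$ is finite and computable. On the disc $|x|\le\delta$ we have $E(x)\in G$. Moreover, for $x\ne y$ with $|x|=|y|\le\delta$,
$$\big|E(y)/E(x)-1\big|<|m|\,\big|y/x-1\big| . \tag{4}$$

Advance both points until they lie in this disc, which $r$ maps into itself. The only zero of $r$ in the disc is $0$. So if one of the points is $0$, the orbits merge exactly when both are $0$. Otherwise put $\theta_k=r^{\circ k}(\beta)/r^{\circ k}(\alpha)$. Then
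$$\theta_{k+1}=\theta_k^{\,m}\eta_k,\qquad \eta_k=\frac{E(r^{\circ k}(\beta))}{E(r^{\circ k}(\alpha))}\in G .$$

We claim that the orbits merge if and only if $\theta_L=1$, which is a decidable condition. One direction is immediate. For the other, suppose that they merge. Then every $\theta_k$ is a unit. The classes of the $\theta_k$ in $\mathcal O^\times/G$ are obtained by repeatedly taking $m$-th powers. They reach the identity, so they do so within $L$ steps, and $\theta_L\in G$.

For $\theta\in G$ we have $|\theta^m-1|=|m|\,|\theta-1|$, because the $p$-adic logarithm is an isometry on $G$ [14, Ch. II]. Together with (4), this shows that if $\theta_k\in G\setminus\{1\}$, then
$$|\theta_{k+1}-1|=|m|\,|\theta_k-1|\ne0 ,$$
so $\theta_{k+1}\in G\setminus\{1\}$ as well. If $\theta_L\ne1$, the orbits would therefore never merge. Hence $\theta_L=1$. ∎
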